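\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Access}{\operatorname{\mathsf{access}}}
\newcommand{\Replace}{\operatorname{\mathsf{replace}}}
\newcommand{\Insert}{\operatorname{\mathsf{insert}}}
\newcommand{\Delete}{\operatorname{\mathsf{delete}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\blacksquare$\medskip}

\title{Dynamic Random Access in Persistent Strings\\ in Optimal Time and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A persistent string is a tree of versions, each obtained from its parent by inserting, deleting, or replacing one character. Bille and G{\o}rtz showed how to store a fixed tree of $n$ versions in $O(n)$ space with $O(\log n/\log\log n)$ time random access. They asked whether new versions can be added online, and whether the preprocessing can be done in linear time.

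We settle the first question. On a word RAM with $w$-bit words, we give a deterministic structure of $O(n)$ words in which any version can be edited or accessed in $O(1+\log m/\log w)$ worst-case time, where $m$ is the length of that version. The time per operation is optimal, and the bound improves on the previous one even when the tree is fixed.

For the second question, we reduce the preprocessing time to $O(n\sqrt{\log n})$. We also show that preprocessing in $O(n\log^{1/2-\varepsilon}n)$ time, with fast substring reporting, would improve the best known algorithm for counting inversions.
\end{abstract}

\section{Introduction}
A data structure is \emph{fully persistent} if every update creates a new version and all versions remain available for both queries and updates. For strings, this models a document with a branching edit history, or a growing family of sequences that are derived from one another. The most basic query is \emph{random access}, which retrieves the character at a given position of a given version.

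Without persistence, the problem is known as list indexing, and its complexity is $\Theta(\log n/\log\log n)$ per operation for logarithmic word size~\cite{Dietz-list,FS}. Bille and G{\o}rtz~\cite{BG} achieved the same query time for all versions at once, in linear space, provided that the entire history is known in advance. They left it open to support the addition of new versions. To our knowledge, all existing solutions that allow this need logarithmic time per operation.

In this paper, we show that full persistence has no asymptotic cost for list indexing. Every version can be edited and accessed in the time that is optimal for an ordinary dynamic string of the same length, and the whole history takes a constant number of words per edit.

\subsection{Dynamic Random Access}
A \emph{version tree} is a rooted tree in which each node $v$ represents a string $S(v)$. The root represents the empty string. We maintain a version tree under the following operations.
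\begin{itemize}
\item $\Insert(v,k,\alpha)$: add a child of $v$ representing $S(v)$ with $\alpha$ inserted after position $k$.
\item $\Delete(v,k)$: add a child of $v$ representing $S(v)$ without its $k$th character.
\item $\Replace(v,k,\alpha)$: add a child of $v$ representing $S(v)$ with its $k$th character set to $\alpha$.
\item $\Access(v,j)$: return $S(v)[j]$.
\end{itemize}
The first three are called \emph{edits}, and each returns a handle of $O(1)$ words to the new version. We write $n$ for the current number of versions. We use a word RAM with multiplication and word size $w\geq\log n$. A character fits in $O(1)$ words, and space is measured in words.

\begin{theorem}\label{thm:main}
There is a deterministic data structure that maintains a version tree in $O(n)$ space and supports edits and random access on any version $v$ in $O(1+\log m/\log w)$ worst-case time, where $m=\max(1,|S(v)|)$. A substring of length $\ell$ can be reported in $O(\ell)$ additional time.
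\end{theorem}

Since $m\leq n$ and $w\geq\log n$, the time is always $O(\log n/\log\log n)$. Theorem~\ref{thm:main} therefore contains the main theorem of~\cite{BG} and resolves the open problem of making it dynamic. It is also faster for a fixed tree whenever the queried version is short or the words are long. For instance, a version of length $w^{O(1)}$ is accessed in constant time, however many versions there are. Known lower bounds show that the query time is optimal for all $m$ and $w$ among structures with $nw^{O(1)}$ space (Section~\ref{sec:lower}).

\subsection{Preprocessing Time}
When the tree is given in advance, the structure of~\cite{BG} is built in $O(n\log n)$ time, or $O(n\log n/\log\log n)$ time without substring reporting. The second open problem in~\cite{BG} is to reduce this to $O(n)$. We obtain the following bound, and the construction behind it is an ingredient of Theorem~\ref{thm:main}.

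\begin{theorem}\label{thm:static}
A version tree with $n$ nodes can be preprocessed deterministically in $O(n\sqrt{\log n})$ time into a structure of size $O(n)$ that reports any substring of length $\ell$ of any version in $O(\log n/\log\log n+\ell)$ time.
\end{theorem}

We do not reach linear time, but we show that a substantial further improvement would have consequences for a classic problem.

\begin{theorem}\label{thm:hard}
Let $\gamma\geq0$ be a constant. Suppose that any version tree with $n$ nodes can be preprocessed in $O(n\log^\gamma n)$ time to report substrings of length $\ell$ in $O(\ell)+\log^{O(1)}n$ time. Then the inversions of a permutation of length $n$ can be counted in $O(n\log^\gamma n\log\log n)$ expected time. It suffices that the assumption holds for paths.
\end{theorem}

The best bound that we know for counting inversions is $O(n\sqrt{\log n})$, due to Chan and P\u{a}tra\c{s}cu~\cite{CP}. Any $\gamma<1/2$ would beat it.

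\subsection{Techniques}
Our first step is a worst-case reduction from unboundedly many versions of strings of length at most $M$ to independent instances with only $O(M)$ versions each. It never relabels a version, and so it needs no order maintenance. We use it twice. It makes the time depend on the length of a version instead of on $n$. It also gives fully persistent arrays of $O(\sqrt w)$ words with constant-time operations.

With these arrays we can copy a B-tree node of degree $w^{\Theta(1)}$ in constant time. Path copying then achieves the desired time, but it spends a constant number of words on every level of the tree. We therefore use it only for the most recent edits, and store the older ones in static structures that are rebuilt in the background.

A query can afford to visit only a constant number of static structures. This forces us to build them at a cost per edit that is polynomially smaller than the query time. The main obstacle is to find the left-to-right order of all characters from the positions in the edits. We do so by merging $2^{\sqrt{\log n}}$ time windows at once. Sampling splits the merge into small subproblems, and shrinking the gaps between positions lets us solve each of them on packed words.

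\subsection{Previous Work}
\paragraph{Persistent Data Structures}
Path copying in a balanced search tree~\cite{DSST} solves our problem with $O(\log m)$ time and $O(\log m)$ new words per edit. Bille and G{\o}rtz~\cite{BG} also discuss linear-space search trees with $O(\log n)$ time. Dietz's persistent arrays~\cite{Dietz-array} make any RAM structure persistent at the cost of a factor $O(\log\log n)$ in expected amortized time, which cancels the advantage of his list indexing structure~\cite{Dietz-list}. Straka~\cite{Straka} studies worst-case persistent arrays. Splitting the version tree so that bounds depend on the size of a version is an idea from this line of work, and it is also used for external memory search trees~\cite{BRS}. Our contribution here is to do it with constant overhead in the worst case. Persistent strings with split and concatenation have been studied by Gawrychowski et al.~\cite{GKKLS} and recently by Kaneda et al.~\cite{KAI}. Those structures support more operations than ours and use logarithmic time and space per update.

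\paragraph{Static Representations}
A version tree can be converted to a grammar of size $O(n\log n)$, as explained in~\cite{BG}. This route does not give linear space, even with the recent optimal trade-offs for grammars~\cite{DK}. The solution in~\cite{BG} instead takes an Euler tour of the tree, orders all characters, and searches a tree of slabs. Our static structure follows this plan. We build it with the packing technique developed for counting inversions~\cite{CP} and wavelet trees~\cite{BGKS,MNV}.

\paragraph{Other Tools}
Searching partial sums through outdated values and packed corrections is a standard method~\cite{Dietz-list,PD,BCC}, of which Lemma~\ref{lem:stale} is a version. Keeping a B-tree node as a pair of nodes during a gradual split appears in~\cite{BSTT}. Background rebuilding goes back to~\cite{BS,OvL}.

\subsection{Outline}
Section~\ref{sec:prelim} collects some tools. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to instances with a known number of edits. Section~\ref{sec:copy} gives the path copying structure. Sections~\ref{sec:order} and~\ref{sec:static} give the static structure and prove Theorem~\ref{thm:static}. We combine the two in Section~\ref{sec:combine}, treat lower bounds in Section~\ref{sec:lower}, and list open problems in Section~\ref{sec:conclusion}.

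\section{Preliminaries}\label{sec:prelim}
Let $h(m)=1+\log m/\log w$. All time bounds are worst-case unless stated otherwise. We implement a replacement as a deletion followed by an insertion.

We can simulate words that are longer by a constant factor, so we assume that $w$ exceeds a suitable constant and that all $O(\log n)$-bit integers fit in a word. As usual for fusion trees, $O(1)$ constants depending only on $w$ are available. An uninitialized area of memory is reserved in constant time by advancing a pointer, and its full size counts as space.

A sequence of short fields that occupies $O(1)$ words is \emph{packed}. Standard techniques~\cite{FW} let us do the following on packed sequences in constant time: insert or delete a field, add or compare fieldwise, find the first field with a given value, and count the fields whose top bit is set.

\begin{lemma}[P\u{a}tra\c{s}cu and Thorup~\cite{PT}]\label{lem:fusion}
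A set of at most $k\leq w^{1/4}$ integers can be maintained deterministically in $O(k)$ words with insertions, deletions, and rank queries in constant time.
\end{lemma}
We call this structure a \emph{fusion node}. It is created empty in constant time, and we store multisets in it by appending distinct short labels to the keys. It can also be used to search values that have drifted away from the stored keys.

\begin{lemma}\label{lem:stale}
Let $k\leq\min(d,w^{1/4})$ and $k\log d=O(w)$, and let $Q$ be the least power of two greater than $4d$. Let $b_1\leq\dots\leq b_k$ and $a_1,\dots,a_k$ be integers with $|a_i-b_i|\leq d$. Given a fusion node on the $a_i$ and the packed sequence of the residues $b_i\bmod Q$, we can compute $|\{i:b_i<x\}|$ for any $x$ in constant time.
\end{lemma}
\begin{proof}
Compute $r=|\{i:a_i<x-d\}|$ and $r'=|\{i:a_i<x+d\}|$. The answer lies between $r$ and $r'$. The $i$th smallest of the $a$'s is within $d$ of $b_i$, so $-2d\leq b_i-x<2d$ whenever $r<i\leq r'$. For these $i$ we have $b_i<x$ exactly when $(b_i-x)\bmod Q\geq Q/2$. We count them in parallel and add $r$.
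\end{proof}

\paragraph{Paged Lists}
Fix $B\geq2$. A \emph{paged list} is a list of items divided into \emph{blocks} of between $B$ and $2B-1$ consecutive items. A list with fewer than $B$ items forms a single block. A block of $s$ items is stored on two \emph{pages}, and the second page holds its last $\max(0,2s-3B)$ items. This formula gives an empty second page for $s\leq B$ and two pages of size $B$ for $s=2B$. After inserting or deleting an item we proceed as follows.
\begin{itemize}
\item If the block has $2B$ items, we give both pages size $B$ and declare each of them a block.
\item If the block has $B-1$ items and is not the only block, we pick any adjacent block. If that block has more than $B$ items, we take its nearest item. Otherwise both blocks have an empty second page, and we declare their first pages to be the two pages of one block.
\item We restore the prescribed page sizes in the affected blocks.
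\end{itemize}
The prescribed sizes change by at most $2$ when $s$ changes by $1$. Hence an update involves at most two adjacent old blocks and $O(1)$ \emph{moves}, each taking an item from the end of one page to the adjacent end of another.

\section{Reducing Random Access to Bounded Instances}\label{sec:reduction}
A \emph{bounded structure} of capacity $N$ supports access and a total of at most $N$ insertions and deletions, and it occupies $O(N)$ space. An \emph{$M$-short structure} supports access and any number of edits, provided that all strings have length at most $M$, and it occupies $O(n+M)$ space. Both must be created in constant time. In this section we show that Theorem~\ref{thm:main} follows from bounded structures with $O(h(N))$ time per operation.

\subsection{Bounding the Number of Versions}
\begin{lemma}\label{lem:ports}
Suppose that there is a bounded structure of capacity $11M$ that takes time $t$ per operation on strings of length at most $M$. Then there is an $M$-short structure that takes time $O(t)$ per operation.
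\end{lemma}
\begin{proof}
A \emph{cluster} is a bounded structure together with a log of its edits and string lengths. Its versions are numbered in order of creation. A handle consists of a cluster and one of these numbers. Clusters are never destroyed, so access takes time $O(t)$. Our task is to find, for each edit, a cluster that contains the right string and has unused capacity.

Each cluster belongs to a \emph{port}. A port has a \emph{seed}, which is a list of at most $9M$ edits, each naming the version that it acts on. It also has an \emph{open} cluster and a \emph{spare} cluster. The open cluster has executed the seed followed by fewer than $2M$ \emph{external} edits, that is, edits requested by the user. The spare has executed a prefix of the seed. Initially there is one port, with an empty seed.

For each external edit in the open cluster, we execute five more edits of the seed in the spare. After $2M$ external edits the open cluster becomes \emph{closed}. The spare has then finished the seed. It becomes the open cluster, and we create a new empty spare.

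A closed cluster has a \emph{forwarding table}. It maps each of the cluster's versions to a port and to a version of that port's seed with the same string. The versions of a seed have the same numbers in all clusters of the port. Thus an edit on a version in a closed cluster can be performed in an open cluster after one lookup. An edit on a version in an open cluster is performed directly.

It remains to build the forwarding table of a cluster $C$ before $C$ closes. The seed of $C$ defines a tree with at most $9M$ edges. We split it in linear time into two edge-disjoint subtrees that cover it and have at most $6M$ edges each. (If there are more than $6M$ edges, group the branches at a centroid.) For each subtree we create a port. Its seed begins with at most $M$ insertions that spell the string at the top of the subtree, which we read from $C$. It continues with the edits of the subtree in preorder. We forward each version to its copy, choosing either copy for the shared version. Whenever we append an edit to a new seed, we also execute it in the open cluster of the new port. This work takes $O(Mt)$ time, and we spread it over the first $M$ external edits of $C$.

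After the $(M+i)$th external edit of $C$, for $1\leq i\leq M$, we process external edits number $2i-1$ and $2i$. We append each of them to the seed of the port to which its parent is forwarded, and we forward the resulting version accordingly. The table is therefore complete when $C$ closes, and only then do the two new ports come into use. Their seeds have length at most $M+6M+2M=9M$, as required.

Each edit takes $O(t)$ time. If $c$ clusters are closed, then $c=O(n/M)$ and at most $2c+1$ ports are in use. Each of these has at most two further ports in preparation. The total space is thus $O((c+1)M)=O(n+M)$.
\end{proof}

\subsection{Reporting Substrings}
\begin{lemma}\label{lem:substring}
Suppose that for every $M$ there is an $M$-short structure with $O(h(M))$ time per operation. Then there is one that also reports substrings of length $\ell$ in $O(h(M)+\ell)$ time.
\end{lemma}
\begin{proof}
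Give each inserted character a unique serial number. We represent a version as a paged list of characters with $B=\lceil h(M)\rceil+1=O(w)$, using the following parts.
\begin{itemize}
\item Each nonempty page is a version of a $2B$-short structure that lists the characters of the page with their serial numbers. Operations on it take $O(h(2B))=O(1)$ time. Each nonempty page has an integer \emph{name}.
\item The \emph{directory} is a string indexed by names. It stores the handle and length of each page, and whether the page is first or second in its block. Released names are kept on an immutable linked stack. The directory grows only when the stack is empty, so its length is $O(M)$.
\item The \emph{index} is a string whose $j$th entry holds the serial number of the $j$th character and the name of its page.
\end{itemize}
The directory and the index are versions of $O(M)$-short structures.

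Given $j$, we find its page from the index and the directory, and scan the page for the serial number. This reveals the positions where the page starts and ends, so we can find the adjacent pages in the same way. Hence we can read the block containing $j$, or an adjacent block, in $O(h(M)+B)=O(B)$ time. A substring of length $\ell$ meets at most $\ell/B+2$ blocks and is reported in $O(\ell+B)$ time.

An edit reads $O(1)$ blocks and performs $O(1)$ moves. Each move causes $O(1)$ edits to pages and to the directory, and one replacement in the index. So an edit takes $O(h(M))$ time and causes $O(1)$ edits in the underlying structures.
\end{proof}

\subsection{Adapting to the Length}
Finally, we remove the bound on the length. For $i\geq0$ define
\[
f_i(m)=\max\bigl(0,\ \min(m,\ 2m-2^i,\ 2^{i+2}-m)\bigr).
\]
We have $f_i(m)=m$ for $2^i\leq m\leq2^{i+1}$, and $f_i(m)=0$ unless $2^{i-1}<m<2^{i+2}$. Moreover, $f_i(m)\leq2^{i+1}$ and $|f_i(m+1)-f_i(m)|\leq2$.

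For each $i$ we keep a $2^{i+2}$-short structure $D_i$ from Lemma~\ref{lem:substring}. A version of length $m$ stores its prefix of length $f_i(m)$ in $D_i$, for each of the at most three $i$ with $f_i(m)>0$. If $m>0$, one of these prefixes is the entire string, and we use it for queries.

To perform an edit, we consider the $O(1)$ indices $i$ for which the old or the new prefix is nonempty. We apply the edit to the old prefix if it falls inside it. We then reach the new length by removing or appending at most three characters. Each appended character is either the newly inserted one or can be read from the complete copy of the old version. This takes $O(1)$ operations on structures with $2^i=\Theta(m+1)$.

We create $D_i$ when a version first becomes longer than $2^{i-1}$, and keep the structures in a doubly linked list. Then $\sum_i2^i=O(n)$ over the structures that exist, and the total space is $O(n)$. Together with Lemmas~\ref{lem:ports} and~\ref{lem:substring}, this proves the following.

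\begin{lemma}\label{lem:reduction}
If for every $N$ there is a bounded structure of capacity $N$ with $O(h(N))$ time per operation, then Theorem~\ref{thm:main} holds.
\end{lemma}

\section{Path Copying with Large Nodes}\label{sec:copy}
We will store different parts of the history in different structures, so we need a form of the problem in which the initial string is stored elsewhere. A \emph{relative instance} of size $N$ is a version tree with at most $N$ insertions and deletions, numbered from $1$. Its root represents the string of \emph{tokens} $1,2,\dots,U$, where $0\leq U\leq N^2$. If edit number $t$ is an insertion, it inserts the token $-t$. In this section we solve relative instances online, in the right time but with too much space.

\subsection{Small Persistent Arrays}
\begin{lemma}\label{lem:array}
An array of $O(\sqrt w)$ words, initially zero, can be made fully persistent with constant time for creation, reading, and writing. The space after $x$ writes is $O(x+\sqrt w)$.
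\end{lemma}
\begin{proof}
Let $M=O(\sqrt w)$ be the number of cells. A bounded structure of capacity $11M$ for strings of length at most $M$ is easy to obtain. We store each inserted character under the number of its edit, and each version as a packed sequence of edit numbers. Lemma~\ref{lem:ports} now gives an $M$-short structure with constant-time operations.

A version of the array is a string holding the contents of the cells written so far, together with a packed table that gives the position of each such cell in the string. The first write to a cell appends a character, and later writes replace it.
\end{proof}

\subsection{Data Structure}
We divide a version into \emph{pieces}, which are runs of consecutive tokens. The \emph{weight} of a piece is its length. Initially there is one piece, or none if $U=0$. An edit divides at most two pieces and then inserts or deletes a piece of weight $1$. Hence a version has $O(N)$ pieces.

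Let $k=\lfloor w^{1/4}\rfloor$ and $B=\lfloor k/2\rfloor-2$. Level $0$ is a paged list of the pieces. The blocks of level $i$ are the items of a paged list at level $i+1$, and the weight of a block is the total weight of its items. The first level with a single block is the top level, and that block is the root. There are $O(h(N))$ levels. Each item has a \emph{payload}. For a piece this is its first token, and for a block it is the pair of handles of its pages.

A page with $s$ items is described by \emph{boundaries} $b_0\leq\dots\leq b_s$, where $b_i-b_{i-1}$ is the weight of the $i$th item and $b_0$ is arbitrary. Each boundary occupies one of $k$ \emph{slots}. The slot holds the payload of the item to the left of the boundary, and an \emph{anchor}, which is an earlier value of the boundary. We also store the following, with $Q$ as in Lemma~\ref{lem:stale} for $d=k$.
\begin{itemize}
\item A fusion node on the anchors, and a bit mask of the free slots.
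\item Two packed sequences that list, in order, the slots of the boundaries and their residues modulo $Q$.
\end{itemize}
We can insert or delete a boundary in constant time, and a new boundary is its own anchor. A \emph{shift} adds $1$ or $-1$ to all boundaries in a suffix, subject to the sequence remaining sorted. To perform it, we update the residues in parallel. We then advance a cyclic counter over the slots and reset the anchor in that slot, if it is in use, to the current value of its boundary.

Every anchor is reset at least once in any $k$ consecutive shifts, so it is always within $k$ of its boundary. Therefore we can recover any $b_i$ from its anchor and its residue, and we can search the boundaries by Lemma~\ref{lem:stale}. Both take constant time.

A page occupies $O(k)$ words. We store all pages as versions of one array from Lemma~\ref{lem:array}. Thus every page operation takes constant time, uses $O(1)$ new words, and leaves the old page intact. A version of the string is given by the two pages of its root and the number of levels.

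\subsection{Supporting Queries and Edits}
To find position $j$ in a block, we choose a page by comparing $j$ with the weight of the first page, and subtract that weight if we choose the second. In the page we find the $i$ with $b_{i-1}<b_0+j\leq b_i$, and continue in item $i$ with position $b_0+j-b_{i-1}$. In a piece, the answer is its first token plus $j-1$. This takes constant time per level.

A \emph{local change} to a block replaces at most two consecutive items by at most two items, so that the number of items and the total weight each change by at most $1$. It takes $O(1)$ page operations. We first move the items to the same page if necessary. We then delete the boundary between them, shift, insert the new boundary, and write the payloads. Inserting an item of weight $1$ amounts to duplicating a boundary and shifting, and deleting one is the reverse. A move also takes $O(1)$ operations, since it only removes or adds an outermost boundary of a page.

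An edit consists of at most three local changes at level $0$. For each of them we search from the root, make the change, and restore the paged list. If an adjacent block is needed, we pick one with the same parent. There is one, because every block above level $0$ has at least two items. The effect on the parent is to replace one block by one or two, or two blocks by one or two. This is again a local change, and we continue upwards. At the top we add a new root if the root splits, and we drop a root above level $0$ that is left with a single item.

Each operation increases the magnitude of the boundaries by at most $U+N$, so they have $O(\log N)$ bits. We have proved the following.

\begin{lemma}\label{lem:copy}
A relative instance of size $N$ can be maintained online in $O(Nh(N)+\sqrt w)$ space, with constant time for creation and $O(h(N))$ time per edit and access.
\end{lemma}

\section{Ordering the Characters}\label{sec:order}
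We now turn to static instances. In this section we consider a path of at most $2N$ insertions and deletions applied to a string of $U\leq N^2$ \emph{elements}, and we compute one order of all elements that agrees with every version. We assume that $N$ exceeds a suitable constant.

Every insertion creates a new element. At time $t$, that is, after $t$ edits, an element is \emph{unborn}, \emph{dead}, or \emph{live}. We define its \emph{status} $c_t(x)$ to be $0$, $1$, or $2$, respectively. We order the elements as in~\cite{BG}. The initial elements are in string order. A new element is placed immediately after the live element that precedes it in the string, or at the very front if there is none. At any time, the live elements in this order spell the string.

The \emph{rank} $\rho_t(x)$ is the number of elements before $x$ that are live at time $t$. The \emph{key} of $x$ at time $t$ is the pair $(\rho_t(x),c_t(x))$, and keys are compared lexicographically.

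\begin{lemma}\label{lem:keys}
Suppose that $x$ precedes $y$, and that at time $t$ they are neither both unborn nor both dead. Then $x$ has a smaller key than $y$ at time $t$.
\end{lemma}
\begin{proof}
Clearly $\rho_t(x)\leq\rho_t(y)$. If the ranks are equal, then neither $x$ nor any element between $x$ and $y$ is live at time $t$. It remains to exclude that $x$ is dead and $y$ is unborn. In that case some dead element would be immediately followed by an unborn one. But an element born after time $t$ is never placed immediately after an element that is dead at time $t$. By induction over the insertions after time $t$, no such adjacent pair arises.
\end{proof}

\subsection{Merging Two Windows}
A \emph{window} $(a,b]$ consists of the edits $a+1,\dots,b$, and it \emph{touches} the elements that they insert or delete. The \emph{record} of a touched element $x$ contains $\rho_a(x)$, the numbers of its one or two edits in the window, and two bits $\lambda^-(x)$ and $\lambda^+(x)$ that tell whether $x$ is live at times $a$ and $b$. Let $\delta(x)=\lambda^+(x)-\lambda^-(x)$. For every element $y$ we have
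\begin{equation}\label{eq:rank}
\rho_b(y)=\rho_a(y)+\sum_{\text{touched }x\text{ before }y}\delta(x).
\end{equation}
The \emph{list} of a window is the sequence of its records in element order. The list of a single edit can be read off from the position of the edit.

Let $E$ and $F$ be the lists of $(a,b]$ and $(b,c]$. At time $b$, no element of $E$ is unborn and no element of $F$ is dead. By Lemma~\ref{lem:keys}, we can merge the lists by their keys at time $b$, and equal keys identify the same element.

During the merge we maintain the sum $\sigma$ of $\delta$ over the records consumed from $E$. The next record $x$ of $E$ has key $(\rho_a(x)+\sigma,\,1+\lambda^+(x))$, and the next record $y$ of $F$ has key $(\rho_b(y),\,2\lambda^-(y))$. If the first key is smaller, we output $x$. If the second is smaller, we output $y$ with rank $\rho_b(y)-\sigma$. If they are equal, we output one record with rank $\rho_a(x)$, both bits zero, and the edits of both. By~\eqref{eq:rank}, the result is the list of $(a,c]$.

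\subsection{Merging Many Windows}
Let $K=2^{\lceil\sqrt{\log N}\rceil}$. Suppose that we have the lists $E_1,\dots,E_k$ of $k\leq K$ consecutive windows $(t_{i-1},t_i]$, each with at most $L$ records. We show how to merge them in $O(kL)$ time, apart from one radix sort and a table that is built once.

\paragraph{Sampling}
We sample the element of every $K$th record of each list. This gives at most $L$ samples, and we locate each of them in every list in two passes.

In the forward pass, we keep the samples from $E_1,\dots,E_i$ in order, with their keys at time $t_i$. None of them is unborn at that time, so Lemma~\ref{lem:keys} lets us merge them with $E_{i+1}$. Using~\eqref{eq:rank} and the bits of the records, we advance all keys to time $t_{i+1}$. We then discard the elements that are not sampled in $E_1,\dots,E_{i+1}$. The backward pass is symmetric. It keeps the samples from $E_{i+1},\dots,E_k$, none of which is dead at time $t_i$, and merges them with $E_i$. The two passes take $O(kL)$ time.

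We cut the element order immediately after each sample. This divides the records into at most $L+1$ \emph{buckets}. Each bucket has at most $K$ records from each list, and records of the same element lie in the same bucket. We merge the buckets separately.

\paragraph{Shrinking the Ranks}
Consider a bucket with $s\leq K^2$ records. Let $o_i$ be the sum of $\delta$ over the records of $E_1,\dots,E_i$ that lie in earlier buckets, so that $o_0=0$. These numbers are obtained for all buckets in $O(kL)$ time by prefix sums. For $x$ in the bucket, we replace $\rho_{t_i}(x)$ by the \emph{reduced rank} $\rho_{t_i}(x)-o_i$. This does not affect comparisons at time $t_i$, and the reduced ranks satisfy~\eqref{eq:rank} with the sum restricted to the bucket. Hence we can merge the $k$ sublists of the bucket pairwise, in $\lceil\log k\rceil$ rounds, with the procedure above.

The reduced ranks of one element at any two of the times $t_i$ differ by at most $s$. So every rank computed during these merges is the input rank of a record plus a \emph{correction} of absolute value at most $s$. The correction is a signed sum of values $\delta$.

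We sort the input ranks of the bucket, translate the smallest to $0$, and shorten every gap longer than $2s+1$ to $2s+1$. If two input ranks differed by at most $2s+1$, their difference is unchanged. Otherwise it keeps its sign and remains at least $2s+1$ in absolute value, which two corrections cannot make up for. By induction over the steps of the merges, all comparisons have the same outcomes as before, and all corrections are the same.

\paragraph{Packing}
The ranks now have $O(\log K)$ bits. In place of edit numbers, we let each record name the one or two input records of the bucket from which it is made. A record then takes $O(\log K)$ bits.

Choose $q=\Theta(\log N/\log K)$ so that $2q$ records and the value $\sigma$ fit in $\frac12\log N$ bits. A table indexed by $\sigma$ and the next $q$ records of each list, or all remaining ones if there are fewer, performs $q$ steps of a merge in constant time. It is built in $o(N)$ time. Since $\log K=O(q)$, all merges in the bucket take $O(k+(s/q)\log K)=O(k+s)$ time. We then unpack the result, and recover each true rank at time $t_0$ by adding its correction to the original input rank. The total over all buckets is $O(kL)$.

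We apply this procedure for $L=1,K,K^2,\dots$ until one window remains. There are $O(\sqrt{\log N})$ rounds. In each round we sort the ranks of all buckets together with one radix sort, which takes $O(N)$ time because they are polynomially bounded. So each round takes $O(N)$ time, and we have the following result.

\begin{lemma}\label{lem:order}
The list of the entire path can be computed in $O(N\sqrt{\log N})$ time and $O(N)$ space.
\end{lemma}

\section{Static Random Access}\label{sec:static}
Let a relative instance of size $N$ be given. We traverse its tree by an Euler tour, performing each edit on the way down and its inverse on the way up. This gives a path of at most $2N$ edits in which every version occurs at a known time. We apply Lemma~\ref{lem:order} to this path.

The resulting list tells us which element each edit inserts or deletes. A touched initial element $x$ has token $\rho_0(x)+1$. An element inserted on the way down has the token of that insertion. An element inserted on the way up has the token of the element removed by the matching deletion. So we find all tokens in one pass in time order.

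The \emph{leaves} are the touched elements and the maximal runs of untouched elements, in element order. There are $O(N)$ of them. Between consecutive records $x$ and $y$, the untouched tokens are $\rho_0(x)+\lambda^-(x)+1,\dots,\rho_0(y)$, and the runs at the two ends are found similarly. The \emph{weight} of a leaf at a given time is its number of live elements. Each edit is an \emph{event} that changes the weight of one leaf by $\pm1$. To answer a query, we must find the first leaf at which the prefix sum of the weights at a given time reaches $j$. This is a weighted form of the segment selection problem of~\cite{BG}.

\subsection{Data Structure}
Let $\Delta$ be the largest power of two that is at most $\log^{1/4}N$. We build the trie of the leaf numbers written in base $\Delta$ with a fixed number of digits. It has height $O(\log N/\log\Delta)$ and $O(N/\Delta)$ internal nodes.

Consider an internal node $z$ with $n_z$ events below it. Let $E_z$ be the string that lists the child and the sign of each of these events in time order. Let $C(i,k)$ be the number of events among the first $i$ that belong to child $k$. Let $P(i,k)$ be the total weight of children $1,\dots,k$ after these $i$ events. Choose $q=\Theta(\log N/\log\Delta)$ so that $q$ symbols of $E_z$ fit in $\frac12\log N$ bits. Let $d=\Delta q$, and let $Q$ be as in Lemma~\ref{lem:stale}. At $z$ we store the following.
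\begin{itemize}
\item The string $E_z$, with $q$ symbols per word.
\item For each multiple $i$ of $d$, including $0$: the vectors $C(i,\cdot)$ and $P(i,\cdot)$, a fusion node on $P(i,\cdot)$, and the packed residues of $P(i,\cdot)$ modulo $Q$.
\item For each multiple $i$ of $q$: the changes in both vectors since the last multiple of $d$, packed modulo $Q$. These take $O(\Delta\log d)=O(\log N)$ bits.
\end{itemize}
A global table gives the packed changes caused by any string of at most $q$ events. Node $z$ uses $O(\Delta+n_z/q)$ words. The height is $O(q)$, so the total space is $O(N)$.

\subsection{Supporting Queries}
Suppose that we reach $z$ with local time $i$ and position $j$. One table lookup and one packed addition give the changes in $C$ and $P$ since the last multiple of $d$. These are at most $d$ in absolute value. Hence we can evaluate any $C(i,k)$ and $P(i,k)$ in constant time. The vector $P(i,\cdot)$ is nondecreasing, so Lemma~\ref{lem:stale} gives the least $k$ with $P(i,k)\geq j$ in constant time. We continue in child $k$ with local time $C(i,k)$ and position $j-P(i,k-1)$, where $P(i,0)=0$. At a leaf we return its $j$th token. The total time is $O(\log N/\log\log N)$.

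\subsection{Construction}
Given $E_z$ and the initial weights, we build the structure at $z$ in $O(\Delta+n_z/q)$ time by one scan with the global table. This is $O(N)$ in total.

We compute the strings $E_z$ as in~\cite{CP,BGKS,MNV}. Divide the trie into $O(\sqrt{\log N})$ bands of $\lceil\sqrt{\log N}/\log\Delta\rceil$ levels. For each band, we radix sort the events by their node at the top of the band, and then by time. We keep only the sign of each event and its digits within the band, which take $O(\sqrt{\log N})$ bits. We then split the resulting lists stably by one bit at a time, handling $\Theta(\sqrt{\log N})$ events per table lookup. Whenever we reach a node $z$ of the trie, we extract $E_z$ from its list at the same rate. Each band takes $O(N)$ time, plus constant time per list. The lists correspond to the nodes of a binary trie on the leaf numbers, so there are $O(N)$ of them overall. This gives the following lemma.

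\begin{lemma}\label{lem:static}
A relative instance of size $N$ can be preprocessed in $O(N\sqrt{\log N})$ time and $O(N)$ working space to support access in $O(\log N/\log\log N)$ time.
\end{lemma}

For Theorem~\ref{thm:static}, we take $U=0$ and add substring reporting. We replay the events in a van Emde Boas tree~\cite{vEB} on the leaf numbers, which finds the live predecessor of each edited element in $O(n\log\log n)$ total time. With this information we maintain the live elements in a singly linked list, made partially persistent by node copying~\cite{DSST}. This takes $O(n)$ time and space, and a link can be followed in any version in constant time.

Node copying represents each element by a sequence of copies, each valid during an interval of time. We store the starting times of these copies in a static search tree of fusion nodes, built in linear time. To report a substring, we find its first element by Lemma~\ref{lem:static}, find the valid copy in $O(h(n))$ time, and follow $\ell-1$ links. This proves Theorem~\ref{thm:static}.

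\section{Dynamic Random Access}\label{sec:combine}
We now construct the bounded structure of capacity $N$ required by Lemma~\ref{lem:reduction}. We number the versions $0,1,2,\dots$ in order of creation and log the parent and the edit of each.

Consider a window $(a,b]$ of version numbers. The \emph{origin} of a version $v$ in the window is its nearest ancestor with number at most $a$. We compute it from the parent of $v$ in constant time. Identifying all origins with a single root gives a relative instance, for which we take $U=N+1$.

Let $u$ be the origin of $v$. By induction over the edits, the token string of $v$ has one token for each character of $S(v)$, followed by the tokens $|S(u)|+1,\dots,U$. Among the former, a negative token identifies the insertion that created the character, and a positive token is the position of the character in $S(u)$. Hence one access in the relative instance either answers $\Access(v,j)$ or turns it into a query $\Access(u,j')$ with $u\leq a$. We distinguish two cases.

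\paragraph{Case 1: $\log N\leq\sqrt w$}
We use Lemma~\ref{lem:copy} for the single window $(0,N]$, but run it on a simulated machine with word size $w'=\Theta(\sqrt w)$. Since $\log w'=\Theta(\log w)$, the time is still $O(h(N))$. The structure uses $O(Nh(N)+\sqrt{w'})=O(N\sqrt w)$ short words. These fit in $O(N)$ real words.

\paragraph{Case 2: $\log N>\sqrt w$}
Now $h(N)=\Theta(\log N/\log\log N)$. Let $g=\Theta(\log^{1/3}N)$ be a power of two, and define
\[
K_0=\lceil N/g^3\rceil,\qquad K_i=g^iK_0\quad(i=1,2,3).
\]
Then $N\leq K_3=O(N)$. Since $w$, and hence $N$, exceeds a suitable constant, we also have $U\leq K_0^2$. Let $\tau$ be the number of edits so far. We maintain the following.
\begin{itemize}
\item For every multiple $a\geq0$ of $K_0$, we keep a \emph{buffer} for the window $(a,a+3K_0]$ while $a\leq\tau<a+3K_0$. It is an instance of Lemma~\ref{lem:copy}. At most three buffers exist at a time, and we apply each edit to all of them.
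\item For each level $i\in\{0,1,2\}$, whenever $\tau$ reaches a positive multiple $b$ of $K_i$, we start building the structure of Lemma~\ref{lem:static} for the window $(\max(0,b-2K_{i+1}),\,b]$. We spread the work over the next $K_i$ edits. The structure is then used until its successor is finished.
\end{itemize}
The buffers take $O(h(N))$ time per edit. The background work per edit is
\[
O\bigl(K_{i+1}\sqrt{\log N}/K_i\bigr)=O\bigl(\log^{5/6}N\bigr)=O(h(N)).
\]
Each buffer takes $O(K_0h(N)+\sqrt w)=O(N)$ space. Each level holds one finished structure and one under construction, both of size $O(N)$. We reuse the memory of discarded structures, so the total space is $O(N)$.

Consider a query on version $v$. The oldest buffer starts at some $a\leq\max(0,\tau-2K_0)$ and contains all later versions. If $v>a$, we query it. This either answers the query or leaves us with a version that is at most $\tau-2K_0$. Note that we are never left with version $0$, whose string is empty.

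Now suppose that the current version satisfies $1\leq v\leq\tau-2K_i$. If $v\leq\tau-2K_{i+1}$, we skip level $i$. Otherwise, the finished structure at level $i$ has $\tau-2K_i<b\leq\tau$, so its window contains $v$. Querying it gives the answer or a version that is at most $b-2K_{i+1}\leq\tau-2K_{i+1}$. Since $\tau-2K_3<0$, the answer is found at level $2$ at the latest. We query at most four structures, which takes $O(h(N))$ time.

In both cases the structure is created in constant time. We have shown the following.

\begin{lemma}\label{lem:bounded}
For every $N$ there is a bounded structure of capacity $N$ with $O(h(N))$ time per operation.
\end{lemma}
Lemmas~\ref{lem:reduction} and~\ref{lem:bounded} together prove Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lower}
\subsection{Query Time}
The optimality of Theorem~\ref{thm:main} follows from earlier work. J{\o}rgensen and Larsen~\cite{JL} proved that prefix selection in an array of length $m$ needs $\Omega(\log m/\log(Sw/m))$ cell probes with $S$ words of space. Bille and G{\o}rtz~\cite{BG} reduced this problem to random access on a path of $m$ insertions. Hence any structure with $nw^{O(1)}$ space needs $\Omega(\log m/\log w)$ time for some query on a string of length at most $m$, regardless of its update time.

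\subsection{Preprocessing Time}
We now prove Theorem~\ref{thm:hard}. Let $c$ be a constant such that substrings are reported in $O(\ell+\log^cn)$ time.

We first reduce to short permutations in the standard way. Pad the permutation so that $n=s^2$. Divide its entries into $s$ \emph{columns} by position and $s$ \emph{rows} by value, each with $s$ entries. Inversions between entries that share neither a row nor a column can be counted in $O(n)$ time by prefix sums over the $s\times s$ table of cell sizes. The number of remaining inversions is the number within rows, plus the number within columns, minus the number within cells. Each of these three terms is the total number of inversions in $s$ permutations of $\{1,\dots,s\}$. For the last term, list each column by row and then by position. We obtain these permutations $\pi_1,\dots,\pi_{3s}$ in $O(n)$ time by radix sort. It thus suffices to compute all the values
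\[
x(a,t)=|\{t'<t:\pi_a(t')<\pi_a(t)\}|.
\]

We construct a path of $O(n)$ edits. It begins by inserting $7s^2$ \emph{permanent} blanks, which we view as $s$ \emph{zones} of length $7s$. For each $a$ in turn, we do the following for $t=1,\dots,s$, with $y=\pi_a(t)$.
\begin{enumerate}
\item Choose $r$ uniformly from $\{s+1,\dots,7s\}$, and replace the character at position $p(a,t)=7s(y-1)+r$ by the \emph{mark} $(a,t)$.
\item Insert a \emph{temporary} blank after position $7sy$.
\end{enumerate}
Before moving on to the next $a$, we undo the $s$ temporary insertions in reverse order.

The temporary blank for a value $y'$ always has a position in $(7sy',7sy'+s]$. So position $p(a,t)$ never holds a temporary blank, and the temporary blanks to its left are exactly those with $y'<y$. The mark is therefore written on permanent character number $p(a,t)-x(a,t)$, which lies in zone $y$. If it is never overwritten, its position in the final string reveals $x(a,t)$.

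Each zone receives $3s$ marks, and each mark hits any given character with probability at most $1/(6s)$. Hence each mark survives with probability at least $1/2$. We preprocess the path and report the entire final string, which takes $O(n\log^\gamma n)$ time. After $\lceil c\log\log n\rceil$ independent repetitions, the expected number of unknown values is $O(n/\log^cn)$.

To find these, we preprocess one more path. It omits the replacements and labels each permanent character with its own number. Accessing position $p=7s(\pi_a(t)-1)+s+1$ just before step $(a,t)$ returns $p-x(a,t)$. These queries take $O(n)$ expected time in total, and Theorem~\ref{thm:hard} follows.

\section{Conclusion and Open Problems}\label{sec:conclusion}
We have shown that a string can be made fully persistent with a constant number of words per edit and optimal worst-case time per operation. The lower bound applies to queries, and hence to the slowest operation, but not to edits on their own. It is open whether edits can be supported faster, for instance in $O(\log^{1/2+\varepsilon}n)$ time, with the same query time and space. It is also open whether a fixed version tree can be preprocessed in linear time. Theorem~\ref{thm:hard} gives conditional evidence against this, but only for structures that report substrings quickly.

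\end{document}
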